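\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\D}{\mathbf{D}}

\begin{document}

\title[Sharp rigidity of asymptotically hyperbolic manifolds]
{Sharp curvature conditions for the rigidity of asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete manifolds $X^{n+1}$ with $Ric\geq -ng$ that are simply connected at infinity. If $X$ has an essential set and its curvature tends to $-1$ at any exponential rate, we show that a sharp integral condition forces $X$ to be the hyperbolic space. In particular the decay $o(e^{-2r})$ suffices for $n\neq3$, the decay $o(e^{-3r})$ suffices for $n=3$, and neither can be relaxed to the corresponding $O$. In dimension three we prove the pointwise statement without assuming an essential set. We also obtain the endpoint regularity $C^{1,a-1}$ of the conformal compactification from curvature decay of order $a\in(1,2)$.
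\end{abstract}

\maketitle

\section{Introduction}

Asymptotically hyperbolic manifolds, which appear both in conformal geometry and in the AdS/CFT correspondence, are usually defined by means of a compactification. Let $X^{n+1}$ be the interior of a compact manifold with boundary $\bar X$, and let $y$ be a smooth function that is positive in $X$ and vanishes to exactly first order on the boundary. A complete metric $g$ on $X$ is conformally compact of regularity $C^{k,\alpha}$ if $y^2g$ extends to a $C^{k,\alpha}$ metric on $\bar X$.

One would like to know how much of this structure follows from the curvature alone, and how fast the curvature may approach $-1$ before the manifold has to be the hyperbolic space $\mathbb H^{n+1}$. Throughout the paper $(X^{n+1},g)$, $n\geq2$, is complete, connected and noncompact. We write $r$ for the distance to a point $o$, $B_R=\{r<R\}$, $\Sc$ for the scalar curvature, and
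$$E=Rm-\mathbf K,$$
where $\mathbf K$ is the curvature tensor of constant curvature $-1$. The basic curvature condition is
\begin{equation}\label{decay}
|E|\leq Ce^{-ar}.
\end{equation}
Cusps and degenerate ends of hyperbolic manifolds satisfy \eqref{decay}. They are usually excluded by the following notion, which goes back to \cite{BM}.

\begin{defi}
A compact domain $\D\subset X$ with smooth boundary is an \emph{essential set} if the normal exponential map $[0,\infty)\times\p\D\to X\setminus\operatorname{int}\D$ is a diffeomorphism and the level sets of $\rho=d(\D,\cdot)$ are strictly convex.
\end{defi}

If $\p\D$ is strictly convex and the curvature is negative outside $\D$, then all the level sets are strictly convex. This negativity is assumed in \cite{BG,G}, and in \cite{HQS} it enters through Lemma 2.1 there.

For $1<a<2$, Bahuaud and Gicquaud \cite{BG} obtained a $C^{1,a-1}$ compactification when $\nabla Rm$ and $\nabla^2Rm$ also decay at the rate $a$. Without conditions on derivatives, Hu, Qing and Shi \cite{HQS} obtained $C^{1,\mu}$ for some $\mu>0$ when $a>2-\frac1{n+1}$. Gicquaud \cite{G} then obtained $C^{1,\mu}$ for all $\mu<a-1$. Our first result reaches the endpoint.

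\begin{theo}\label{regularity}
Suppose that $(X^{n+1},g)$ has an essential set and satisfies \eqref{decay} with $1<a<2$. Then $g$ is conformally compact of regularity $C^{1,a-1}$.
\end{theo}

Our main concern is rigidity under $Ric\geq-ng$. Recall that $X$ is \emph{simply connected at infinity} if every compact $K$ lies in a compact $L$ such that all loops in $X\setminus L$ contract in $X\setminus K$. Shi and Tian \cite{ST} proved rigidity when \eqref{decay} holds with $a>2$ and $X$ has a pole with a large convex geodesic sphere. For $n=3$ they also assumed $E\in L^1$. For $n\geq3$, Hu, Qing and Shi \cite[Theorem 1.6]{HQS} replaced the pole by an essential set and simple connectivity at infinity, under the same curvature conditions.

Related results have other hypotheses. Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS} assume a $C^2$ or $C^3$ compactification with round conformal infinity. Seshadri \cite{Se} treats the decay $o(e^{-2r})$ on simply connected manifolds with sectional curvature at most $-1$. Gicquaud, Ji and Shi \cite{GJS} treat Einstein metrics with an essential set and $E\in L^p$, $1<p<n/2$, $n\geq6$, without assuming \eqref{decay}. They reach $p=n/2$ for conformally compact Einstein metrics. Our main theorem lowers $a>2$ in \cite{HQS} to $a>0$ and identifies the sharp integral condition.

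\begin{theo}\label{main}
Let $(X^{n+1},g)$, $n\geq2$, have $Ric\geq-ng$ and be simply connected at infinity. Suppose that it has an essential set, that \eqref{decay} holds for some $a>0$, and that
\begin{equation}\label{mean}
\int_{B_R}|E|^p\,dv=o(R)\ \text{ as }R\to\infty,\qquad
p=\begin{cases}n/2,&n\neq3,\\ 1,&n=3.\end{cases}
\end{equation}
Then $(X,g)$ is isometric to $\mathbb H^{n+1}$.
\end{theo}

By volume comparison, both \eqref{decay} and \eqref{mean} hold if
\begin{equation}\label{pointwise}
|E|=o(e^{-2r})\quad(n\neq3),\qquad |E|=o(e^{-3r})\quad(n=3).
\end{equation}
Condition \eqref{mean} also holds if $E\in L^p$. Examples \ref{ex1} and \ref{ex2} show that, in every dimension, $o$ cannot be replaced by $O$ in \eqref{mean} or \eqref{pointwise}, and $p$ cannot be increased. In particular the decay $a>2$ alone is not enough when $n=3$.

Shi and Tian expected their assumption of a pole to be unnecessary. The natural form of this expectation is that \eqref{pointwise} and simple connectivity at infinity suffice, with no assumption on convexity, injectivity radius or volume growth. We prove this in dimension three.

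\begin{theo}\label{three}
Let $(X^3,g)$ be a complete noncompact manifold that is simply connected at infinity. If $Ric\geq-2g$ and $\Sc+6=o(e^{-2r})$, then $(X,g)$ is isometric to $\mathbb H^3$.
\end{theo}

We have not been able to remove the essential set when $n\geq3$. The proof of Theorem \ref{three} uses minimal two-spheres in a way that is special to dimension three.

The paper is arranged as follows. \S2 contains the estimates that come from the Riccati equation. In \S3 we smooth the metric by the Ricci flow, an idea taken from \cite{HQS}, and prove Theorem \ref{regularity}. In \S4 we show that the conformal infinity is round. In \S5 we construct an essential set in dimension three. In \S6 we prove the rigidity theorems and give the examples.

\section{Basic estimates}

Suppose that $g$ has an essential set $\D$ and satisfies \eqref{decay}. In this section we decrease $a$, if necessary, so that $0<a<1$. Let $M$ be a component of $\p\D$. On the corresponding end write
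$$g=d\rho^2+e^{2\rho}h_\rho,$$
and let $I+P$ be the shape operator of $\Sigma_\rho=\{\rho\}\times M$. With $\mathcal E=E(\cdot,\p_\rho)\p_\rho$, the Riccati system reads
\begin{equation}\label{riccati}
\p_\rho h_\rho=2h_\rho(P\cdot,\cdot),\qquad \p_\rho P=-2P-P^2-\mathcal E .
\end{equation}
The next lemma is standard; compare \cite{ST,BG,HQS}.

\begin{lemm}\label{ode}
We have $|P|\leq Ce^{-a\rho}$ and, along each normal geodesic,
\begin{equation}\label{P}
|P|\leq Ce^{-2\rho}\Big(1+\int_0^\rho e^{2s}|E|\,ds\Big).
\end{equation}
The metrics $h_\rho$ converge uniformly to a continuous metric $h$, and the injectivity radius of $g$ is bounded below.
\end{lemm}

\begin{proof}
By convexity the eigenvalues of $P$ exceed $-1$. So the operator norm satisfies $\p_\rho|P|\leq-|P|+|\mathcal E|$, which gives the first bound. In particular $|P|$ is integrable in $\rho$. This gives the convergence of $h_\rho$, and \eqref{P} follows from $\p_\rho|P|\leq-(2-|P|)|P|+|\mathcal E|$. Since $h_\rho$ is uniformly equivalent to $h_0$ on every end, the volumes of unit balls are bounded below. The curvature is bounded, so the last statement follows from \cite{CGT}.
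\end{proof}

Let $\bar\nabla$ be the connection of $h_\rho$, and put $A_\rho=e^{2\rho}h_\rho(P\cdot,\cdot)$. We write $\wedge$ for the Kulkarni--Nomizu product, normalized so that $\frac12h\wedge h$ has curvature $1$. The Gauss and Codazzi equations give
\begin{equation}\label{gauss}
\begin{split}
|Rm(h_\rho)-A_\rho\wedge h_\rho|_{h_\rho}&\leq Ce^{2\rho}(|E|+|P|^2),\\
|d^{\bar\nabla}A_\rho|_{h_\rho}&\leq Ce^{3\rho}|E|.
\end{split}
\end{equation}

We write $\|\cdot\|_s$ for the $L^s(M,h)$ norm at a fixed $\rho$. We call a function $\phi(\rho)\geq0$ \emph{negligible} if
$$\lim_{\ep\to0}\ep\int_0^\infty e^{-\ep\rho}\phi\,d\rho=0 .$$
A negligible function satisfies $\int_0^R\phi\leq C(1+R)$, and it tends to zero along some sequence $\rho_i\to\infty$.

For a metric $k\in W^{1,q}$ with $q>n$, the curvature $\p\Gamma+\Gamma*\Gamma$ lies in $W^{-1,q}$, which is a module over $W^{1,q}$. So the curvature tensor and its contractions are well defined and depend continuously on $k$.

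\begin{prop}\label{slices}
Let $p$ be as in \eqref{mean}. Suppose that there is a function $F$ with $|E|+|\nabla E|\leq F\leq Ce^{-a\rho}$ such that $e^{n\rho}\|F\|_p^p$ is negligible.
\begin{enumerate}
\item The function $e^{2\rho}\big\|F+|P|^2\big\|_1$ is negligible, and
$$\int_0^\infty e^{(2-\ep)\rho}\|P\|_1\,d\rho=o(\ep^{-2})\quad\text{as }\ep\to0 .$$
\item If $n\geq3$, then $h_\rho\to h$ in $W^{1,q}$ for some $q>n$.
\item If $n\geq4$, the Weyl tensor of $h$ vanishes. If $n=3$, there is a symmetric tensor $A\in L^{q/2}$ with $Rm(h)=A\wedge h$ and $d^{\bar\nabla}A=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $n\neq3$ we have $e^{2\rho}\|F\|_1\leq C(e^{n\rho}\|F\|_p^p)^{2/n}$, which is negligible by Jensen's inequality. For $n=3$ even $e^{3\rho}\|F\|_1$ is negligible. By \eqref{P},
$$e^{2\rho}\|P\|_1\leq C+C\int_0^\rho e^{2s}\|F\|_1\,ds\leq C(1+\rho).$$
The first inequality gives the integral estimate. The second gives $e^{2\rho}\||P|^2\|_1\leq C(1+\rho)e^{-a\rho}$.

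(2) For $s\geq p$, the two assumptions on $F$ give
$$\int_R^{R+1}\|F\|_s^s\,d\rho\leq C(1+R)e^{-(n+a(s-p))R}.$$
Hence $\int_0^\infty e^{k\rho}\|F\|_s\,d\rho<\infty$ whenever $ks<n+a(s-p)$. We may therefore fix $q$ slightly larger than $n$ so that
\begin{equation}\label{Fq}
\int_0^\infty e^\rho\|F\|_q\,d\rho<\infty,\qquad\text{and if $n=3$,}\quad\int_0^\infty e^{2\rho}\|F\|_{q/2}\,d\rho<\infty .
\end{equation}
Use the norms of $h_\rho$. By \eqref{riccati}, the Christoffel symbols of $h_\rho$ satisfy $|\p_\rho\Gamma|\leq C|\bar\nabla P|$. Also $|\bar\nabla\mathcal E|\leq Ce^\rho F$, because the shape operator is bounded. Differentiating \eqref{riccati} gives
$$\p_\rho|\bar\nabla P|\leq-(2-C|P|)|\bar\nabla P|+Ce^\rho F ,$$
and so $|\bar\nabla P|\leq Ce^{-2\rho}(1+\int_0^\rho e^{3s}F\,ds)$. By \eqref{Fq}, $\int_0^\infty\|\bar\nabla P\|_q\,d\rho<\infty$. Thus the Christoffel symbols converge in $L^q$, and (2) follows.

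(3) Let $n\geq4$. By (1) and \eqref{gauss}, the Weyl tensor of $h_\rho$ tends to zero in $L^1$ along a sequence. By (2) it converges to the Weyl tensor of $h$ as a distribution.

Let $n=3$. By \eqref{P} and \eqref{Fq}, $e^{2\rho}\|P\|_{q/2}$ is bounded. So $\p_\rho(e^{2\rho}P)=-e^{2\rho}(P^2+\mathcal E)$ is integrable in $\rho$ with values in $L^{q/2}$, and $A_\rho\to A$ in $L^{q/2}$. Both right sides of \eqref{gauss} tend to zero in $L^1$ along a common sequence. The products $\Gamma*A_\rho$ converge in $L^{q/3}$, and $q>3$. So we can pass to the limit.
\end{proof}

\section{Regularity by the Ricci flow}

We will use the following criterion of Bahuaud and Marsh \cite[Theorem 4]{BM}: \emph{a compact, totally convex domain with smooth boundary is essential if the curvature is negative outside it}. We apply it to $\{\phi\leq c\}$, where $\phi$ is an exhaustion function whose level sets in $\{\phi\geq c\}$ are regular and strictly convex. This set is totally convex, because $\phi$ has no local maximum larger than $c$ along a geodesic.

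Suppose that $g$ has an essential set and satisfies \eqref{decay} with $a>0$. By \cite{Shi}, the flow
$$\p_tg=-2(Ric+ng),\qquad g(0)=g,$$
has a complete solution on some interval $[0,t_0]$, with $|\nabla^kRm|\leq C_kt^{-k/2}$. We mark the objects of $\tilde g=g(t_0)$ with a tilde. Part (1) below is \cite[Lemma 1.3]{HQS} when $k\leq1$.

\begin{prop}\label{flow}
If $t_0$ is small, the following hold.
\begin{enumerate}
\item $|\nabla^kE(t)|\leq C_kt^{-k/2}e^{-ar}$ for all $k\geq0$.
\item $\tilde g$ has an essential set outside which its curvature is negative, and the distance $\tilde\rho$ to this set satisfies $|\tilde\rho-r|\leq C$.
\item The function $F=|g-\tilde g|+|\tilde E|+|\tilde\nabla\tilde E|$ satisfies $F\leq Ce^{-ar}$. If \eqref{mean} holds, then $\ep\int_Xe^{-\ep r}F^p\,dv\to0$ as $\ep\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Metrics of curvature $-1$ are stationary. So the evolution of the curvature can be written as a linear system
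\begin{equation}\label{heat}
(\p_t-\Delta)E=B*E,\qquad|\nabla^kB|\leq C_kt^{-k/2}.
\end{equation}
In particular $(\p_t-\Delta)|E|\leq C|E|$ weakly. Extend $\rho$ smoothly to $X$. Since $|\Gamma(t)-\Gamma(0)|\leq C\sqrt t$, Lemma \ref{ode} shows that the gradient and Hessian of $\rho$ are bounded for all $g(t)$. Hence $Ce^{Ct-a\rho}$ is a supersolution, and the maximum principle gives (1) for $k=0$. Interior estimates for \eqref{heat} on parabolic cylinders of radius comparable to $\sqrt t$ give the rest of (1). As $\p_tg$ is a trace of $-2E$, we obtain $F\leq Ce^{-ar}$.

On the level sets of $\rho$ far out, $\tilde\nabla^2\rho\geq(\frac12-C\sqrt{t_0})g$. For small $t_0$ they are therefore strictly convex for $\tilde g$, and the criterion above gives an essential set. Along a minimizing geodesic from $o$ for either metric, $|g-\tilde g|$ decays exponentially. So the two lengths of such a geodesic differ by a bounded amount. This proves (2).

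For $0<\ep\leq1$ and $L>0$, the weight $w=e^{-\ep\rho}(1+e^{\rho-L})^{-n-1}$ is integrable and satisfies $|\nabla w|+|\Delta w|\leq Cw$, with $C$ independent of $\ep$, $L$ and $t$. Since $p\geq1$,
$$\frac d{dt}\int|E|^pw\,dv\leq C\int|E|^pw\,dv .$$
Letting $L\to\infty$ and using \eqref{mean}, we find, uniformly in $t$,
$$\int e^{-\ep r}|E(t)|^p\,dv\leq C\int e^{-\ep r}|E(0)|^p\,dv=o(\ep^{-1}).$$
The injectivity radius is bounded below, so interior estimates for \eqref{heat} also give
$$F(x)\leq C\int_0^{t_0}|E|(x,t)\,dt+C\int_{t_0/2}^{t_0}\int_{B(x,1)}|E|\,dv\,dt .$$
H\"older's inequality and Fubini's theorem now give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
Put $\alpha=a-1$ and $y=e^{-\tilde\rho}$. The metric $\tilde g$ has an essential set with negative curvature outside, and $\tilde E$, $\tilde\nabla\tilde E$, $\tilde\nabla^2\tilde E$ are $O(e^{-ar})$. Under these hypotheses, Bahuaud and Gicquaud \cite{BG} proved that $y^2\tilde g$ is $C^{1,\alpha}$ up to $y=0$ in the Fermi coordinates $(y,\theta)$. It remains to treat $v=y^2(g-\tilde g)$.

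On the box $|y-y_0|<y_0/2$, $|\theta-\theta_0|<y_0$, use the coordinates $(y-y_0,\theta-\theta_0)/y_0$. In them $\tilde g$ is uniformly positive and bounded in $C^{1,\alpha}$. Let $k_t=Ric+ng$ at time $t$. Then $\p_tg=-2k_t$ and $\p_t\Gamma=g^{-1}*\nabla k_t$. Integrating back from $t_0$ and using Proposition \ref{flow}(1), we see that $\Gamma(t)$ is bounded, so $g(t)$ is bounded in $C^1$. Hence
$$\|\nabla k_t\|_{C^0}\leq Ct^{-1/2}y_0^a,\qquad\|\nabla k_t\|_{C^1}\leq Ct^{-1}y_0^a .$$
By interpolation, $\|\nabla k_t\|_{C^\alpha}\leq Ct^{-(1+\alpha)/2}y_0^a$, which is integrable in $t$. So $\Gamma(t)$ is bounded in $C^\alpha$, and $\|k_t\|_{C^{1,\alpha}}\leq Ct^{-(1+\alpha)/2}y_0^a$. Therefore $\|g-\tilde g\|_{C^{1,\alpha}}\leq Cy_0^a$.

In the coordinates $(y,\theta)$ this says that $|v|\leq Cy^{1+\alpha}$, that $|\p v|\leq Cy^\alpha$, and that the $C^\alpha$ seminorm of $\p v$ on each box is bounded. Two points that lie in no common box are at distance at least a fixed multiple of their heights. Thus $v$ is $C^{1,\alpha}$ up to $y=0$ and vanishes there.
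\end{proof}

\section{Conformal flatness at infinity}

We need the Weyl--Schouten theorem for the rough metric $h$. For $n\geq4$ such a theorem is due to Julin, Liimatainen and Salo \cite{JLS}. For $n=3$ and metrics with more regularity, see \cite{ST,ACR}. We give one proof for all dimensions, using the gauge of \cite{ST}.

\begin{lemm}\label{elliptic}
Let $a^k\in W^{1,q}$, $q>n$, be matrix functions on a ball in $\mathbb R^n$ such that $\xi_ka^k$ is injective for all $\xi\neq0$. If $v\in L^s$ and $\p_k(a^kv)\in L^t$, where $1/t=1/s+1/q<1$, then $v\in W^{1,t}_{loc}$.
\end{lemm}

\begin{proof}
Let $v_\ep$ be a mollification of $v$. By the commutator estimate \cite[Lemma II.1]{DL}, $a^k\p_kv_\ep$ is locally bounded in $L^t$. The Calder\'on--Zygmund estimate for systems with injective symbol and continuous coefficients then bounds $v_\ep$ in $W^{1,t}_{loc}$.
\end{proof}

\begin{prop}\label{weyl}
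Let $n\geq3$ and $q>n$, and let $h\in W^{1,q}$ be a metric satisfying the conclusion of Proposition \ref{slices}(3). Then near each point there are $W^{2,q}$ coordinates in which $h=e^{2w}\delta$ with $w\in W^{1,q}$.
\end{prop}

\begin{proof}
The hypothesis is closed under convergence of $h$ in $W^{1,q}$ and of $A$ in $L^{q/2}$. It is preserved by smooth changes of coordinates and by smooth conformal changes
$$h\mapsto e^{2w}h,\qquad A\mapsto A-\bar\nabla^2w+dw\otimes dw-\tfrac12|dw|^2h .$$
Indeed the usual transformation laws extend to rough $h$ and $A$ by approximation; under a conformal change, $d^{\bar\nabla}A$ changes by a contraction of $Rm-A\wedge h$ with $dw$. Approximating again, the hypothesis is preserved by $W^{2,q}$ changes of coordinates and by conformal changes with $w\in W^{1,q}$. When $n=3$ we require $w\in W^{2,q/2}$ here.

After a linear change of coordinates and a dilation, $h$ is as close as we like to $\delta$ in $W^{1,q}$ of the unit ball. The conformal Laplacian $W^{1,q}_0\to W^{-1,q}$ is then a small perturbation of the Euclidean one. So there is a function $u$, close to $1$ in $W^{1,q}$, such that $u^{4/(n-2)}h$ is scalar flat. If $n=3$, then $\Sc_h\in L^{q/2}$, and Lemma \ref{elliptic} applied to $du$ gives $u\in W^{2,q/2}_{loc}$. The same perturbation argument, for the Laplacian $W^{2,q}\cap W^{1,q}_0\to L^q$, gives harmonic coordinates of class $W^{2,q}$ for the new metric. We may thus assume that $h$ is scalar flat and that the coordinates are harmonic. By the classical Weyl--Schouten theorem, it suffices to show that $h$ is now smooth.

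Suppose that $n=3$. Then $A$ satisfies
$$\p_iA_{jk}-\p_jA_{ik}=\Gamma*A,\qquad\p_k(h^{ij}A_{ij})=0 .$$
The symbol is injective: a symmetric tensor with $\xi_iA_{jk}=\xi_jA_{ik}$ is a multiple of $\xi\otimes\xi$, and so vanishes if it is trace free. If $A\in L^s$ with $s\geq q/2$, Lemma \ref{elliptic} and the Sobolev inequality lower $1/s$ by $1/3-1/q>0$. Hence $A\in L^s_{loc}$ for all $s$. Using this system in turn with the elliptic equation for $h$ in terms of $Ric=A$ in harmonic coordinates, we conclude that $h$ is smooth.

Suppose that $n\geq4$, and let $v=\p h$. We have the equations $W=0$ and $\Sc=0$, the derivative of the harmonic gauge condition, and $\p_kv_l=\p_lv_k$. Together they form a system $\p_k(a^k(h)v)=Q(v,v)$, with $Q$ quadratic and with coefficients smooth in $h$.

We check that its symbol is injective. An element of the kernel has the form $\xi\otimes k$ with $k$ symmetric. By the first two equations, $(\xi\otimes\xi)\wedge k=b\wedge h$ for some trace-free symmetric $b$. Restricting to $\xi^\perp$, which has dimension at least three, gives $b|_{\xi^\perp}=0$, and then $b(\xi,\xi)=0$. Evaluating on $(\xi,Y,\xi,Y)$ with $Y\perp\xi$ gives $k|_{\xi^\perp}=0$. So $k=\xi\otimes\eta+\eta\otimes\xi$ for some $\eta$. The gauge condition $k(\xi,\cdot)=\frac12(\operatorname{tr}k)\xi$ now gives $\eta=0$.

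If $v\in L^s$ with $s\geq q$, Lemma \ref{elliptic}, with $s$ in place of $q$, gives $v\in W^{1,s/2}_{loc}$. This lowers $1/s$ by at least $1/n-1/q$. Hence $v\in W^{1,s}_{loc}$ for all $s$, and differentiating the system shows that $h$ is smooth.
\end{proof}

Let $\omega_n$ be the volume of the unit sphere $\mathbb S^n$. Put $Y_n=n(n-1)\omega_n^{2/n}$ and, for $n\geq3$, $c_n=\frac{4(n-1)}{n-2}$.

\begin{coro}\label{sobolev}
In Proposition \ref{slices}, suppose that $n\geq3$ and that $M$ is simply connected. For each $\kappa>0$ there are $\ep_0>0$ and $\rho_0$ such that
$$\int_{\Sigma_\rho}\big((1-\ep_0)c_n|\nabla^\Sigma u|^2+\Sc_\Sigma u^2\big)\geq(1-\kappa)Y_n\Big(\int_{\Sigma_\rho}|u|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}$$
for all $\rho\geq\rho_0$ and all $u\in W^{1,2}(\Sigma_\rho)$.
\end{coro}

\begin{proof}
The charts of Proposition \ref{weyl} have $C^1$ conformal transition maps, which are M\"obius by Liouville's theorem. As in \cite{K}, the developing map $\Phi:M\to\mathbb S^n$ is a covering, hence a diffeomorphism. So $h=e^{2w}\Phi^*g_{\mathbb S^n}$, with $\Phi\in W^{2,q}$ and $w\in W^{1,q}$.

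For a metric $k\in W^{1,q}$, let $Q_k(u)=\int(c_n|du|^2+\Sc_ku^2)\,dv_k$. Since $q>n$, we have $\|u^2\|_{W^{1,q/(q-1)}}\leq C\|u\|_{W^{1,2}}^2$. So $Q_k$ is a bounded form on $W^{1,2}$ that depends continuously on $k$. Approximate $\Phi$ and $w$ by smooth ones. Conformal invariance and the sharp Sobolev inequality on $\mathbb S^n$ then give
$$Q_h(u)\geq Y_n\|u\|_{2n/(n-2)}^2,\qquad Q_h(u)\geq c\|u\|^2_{W^{1,2}}$$
for some $c>0$. Since $h_\rho\to h$ in $W^{1,q}$, the asserted inequality holds for $h_\rho$ if $\rho$ is large and $\ep_0$ is small. It is invariant under scaling, so it holds on $\Sigma_\rho$.
\end{proof}

\section{Essential sets in dimension three}

In this section $(X^3,g)$ satisfies the hypotheses of Theorem \ref{three}. Since $0\leq Ric+2g\leq(\Sc+6)g$, and since $Ric+2g$ determines $E$ in dimension three, we have $|E|=o(e^{-2r})$. We first prove a sharp linear isoperimetric inequality. We then deduce from it that the level sets of the Green's function are eventually convex.

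Mean curvatures $H$ are taken with respect to the outward normal, and $|\cdot|$ denotes area or volume. We use two standard existence results.

\smallskip
(A) \emph{Let $N\subset X$ be a compact smooth domain, and let $\Omega\subset\operatorname{int}N$ be another one or be empty. Let $\mu$ be a smooth function with $\mu>H$ on $\p\Omega$ and $\mu<H$ on $\p N$. Then $|\p U|-\int_U\mu$ has a minimizer among the sets $\Omega\subset U\subset N$. Its boundary is smooth, misses $\p\Omega\cup\p N$, and has $H=\mu$.} These are the $\mu$-bubbles of \cite[\S5]{Gr}.

\smallskip
(B) \emph{A compact Riemannian three-manifold with strictly mean convex boundary and $\pi_2\neq0$ contains a branched minimal sphere that has least area among all homotopically nontrivial spheres} \cite{SU,MY1,MY2}.

\begin{prop}\label{cheeger}
Every compact smooth domain $U_0\subset X$ satisfies $|\p U_0|\geq2|U_0|$.
\end{prop}

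\begin{proof}
Suppose that $|\p U_0|<2\tanh c\cdot|U_0|$ for some $c>0$. Apply (A) with no inner domain and with a function $\mu\leq2\tanh c$ that equals $2\tanh c$ on $U_0$. The minimum is negative. So we obtain a nonempty compact domain $\Omega$ with $H\leq2\tanh c$.

\emph{Step 1: enlarging the domain.} Fix a large $t$, and let $\Omega_t$ be the closed $t$-neighborhood of $\Omega$. Put $\mu_0=2\tanh(c+t+1)$. Apply (A) to $\Omega$, with $\Omega_t\subset\operatorname{int}N$ and with a function $\mu\leq\mu_0$ that equals $\mu_0$ on $\Omega_t$. We obtain $U\supset\Omega$ with $H=\mu\leq\mu_0$ on $\p U$.

Let $\ell>0$ be the length of a shortest geodesic from $\Omega$ to $\p U$. Take the second variation of length with the parallel normal fields multiplied by $\cosh(c+s)$, $0\leq s\leq\ell$. Since $Ric\geq-2g$, this gives $H_{\p U}\leq2\tanh(c+\ell)$ at the end point. If $\ell\leq t$, this contradicts $\mu=\mu_0$ there. Hence $U\supset\Omega_t$.

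Put $\lambda=\tanh(c+t+2)$. Then $1-\lambda^2$ is comparable to $e^{-2t}$, while $|E|=o(e^{-2t})$ outside $\Omega_t$. So we can fix $t$ such that
\begin{equation}\label{barrier}
H<2\lambda\ \text{ on }\p U,\qquad\sec\leq-\lambda^2\ \text{ on }X\setminus U .
\end{equation}

\emph{Step 2: a nontrivial sphere.} Choose a compact $L\supset U$ such that all loops in $X\setminus L$ contract in $X\setminus U$. Take a compact smooth domain containing $L$ in its interior. A generic proper path from $U$ to infinity crosses its boundary an odd number of times. So some boundary component $\Sigma$ is nonzero in $H_2(X\setminus U;\mathbb Z_2)$.

By the choice of $L$, the surface $\Sigma$ lifts to the universal cover of the component of $X\setminus U$ containing it. This cover therefore has $H_2(\,\cdot\,;\mathbb Z_2)\neq0$. By the Hurewicz theorem there is a homotopically nontrivial smooth map $S_0:\mathbb S^2\to X\setminus U$. Let $A_0$ be its area.

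\emph{Step 3: a weighted minimal sphere.} Fix a collar of $\p U$ that misses $S_0$, and let $\nu$ be the outward normal of $U$. Since $X$ is complete, for each $\ep>0$ there is a smooth function $u$ on $X\setminus\operatorname{int}U$ such that:
\begin{itemize}
\item in the collar $u>0$ and $|\nabla\log u|\leq\lambda$, with $\p_\nu\log u=\lambda$ on $\p U$;
\item outside the collar $|\nabla u|^2\leq\ep$, and $u=1$ on $S_0$;
\item the set $\{u\geq0\}$ is compact, and $0$ is a regular value of $u$.
\end{itemize}
In the metric $\hat g=u^{-2}g$, a surface with unit normal $\nu$ has mean curvature $uH-2\p_\nu u$. By \eqref{barrier} this is negative on $\p U$. For small $\tau>0$ it is positive on $\{u=\tau\}$, with respect to the normal $-\nabla u/|\nabla u|$. So $\{u\geq\tau\}$ has strictly mean convex boundary for $\hat g$.

By (B) this set contains a branched $\hat g$-minimal sphere $S$ of $\hat g$-area at most $A_0$. With respect to $g$, the mean curvature vector of $S$ has length at most $2|\nabla\log u|$. By the Gauss equation and \eqref{barrier}, the curvature of the metric induced by $g$ satisfies
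$$K_S\leq-\lambda^2+|\nabla\log u|^2\leq\ep u^{-2}.$$
Branch points only increase the total curvature in the Gauss--Bonnet formula. Therefore
$$4\pi\leq\int_SK_S\leq\ep\int_Su^{-2}\leq\ep A_0 .$$
This is false for small $\ep$.
\end{proof}

By Proposition \ref{cheeger} and Cheeger's inequality,
\begin{equation}\label{poincare}
\int_Xv^2\leq\int_X|\nabla v|^2,\qquad v\in W^{1,2}(X).
\end{equation}
So each $x\in X$ is the pole of a minimal positive Green's function $G$, with $\Delta G=-\delta_x$, and $G$ is square integrable away from $x$. Put
$$f=-\tfrac12\log G,\qquad s=|\nabla f|,\qquad T=\nabla^2f-s^2g+df\otimes df .$$
The next estimate rests on a monotonicity formula in the spirit of Colding \cite{Co}. The combination of the Bochner formula with \eqref{poincare} is modeled on Li and Wang \cite{LW}.

\begin{prop}\label{green}
There is a constant $C$, independent of $x$, such that
$$\int_{X\setminus B(x,2)}\big(|T|^2+(s-1)^2\big)\leq C\,|B(x,2)| .$$
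\end{prop}

\begin{proof}
By the Cheng--Yau gradient estimate \cite{CY}, $s\leq C$ outside $B(x,1)$, with $C$ universal. We have $\Delta f=2s^2$. So $T$ is trace free, $T(\nabla f)=\frac12\nabla s^2$, and
$$|\nabla^2f|^2=|T|^2+2s^4-\langle\nabla f,\nabla s^2\rangle .$$
With $Z=\frac12\nabla s^2-(s^2-1)\nabla f$, the Bochner formula becomes
\begin{equation}\label{div}
\operatorname{div}Z=|T|^2+(Ric+2g)(\nabla f,\nabla f)\geq|T|^2 .
\end{equation}
Moreover $|Z|\leq C(1+|T|)$ wherever $s$ is bounded.

We do not yet know that $f$ is proper. However, $V(t)=|\{f\leq t\}|$ is finite, because $G$ is square integrable away from $x$. Testing \eqref{div} with the square of a cutoff function shows that $T\in L^2(\{t_1\leq f\leq t_2\})$. Cutoff functions therefore justify the integrations by parts below, as well as the use of Proposition \ref{cheeger} for $\{f\leq t\}$. Integrals over level sets are taken for almost every $t$.

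The flux of $G$ is $1$, which means that $\int_{\{f=t\}}s=\frac12e^{2t}$. By Proposition \ref{cheeger}, the Cauchy--Schwarz inequality and the coarea formula,
$$4V^2\leq|\{f=t\}|^2\leq\tfrac12e^{2t}\,V' .$$
Integrating $V'/V^2$ from $t$ to infinity gives
\begin{equation}\label{V}
V(t)\leq\tfrac14e^{2t}.
\end{equation}

Define
$$J(t)=-\int_{\{f=t\}}\langle Z,\nabla f\rangle s^{-1},\qquad w(t)=\int_{\{f=t\}}s(s^2-1).$$
By \eqref{div}, $J$ is nonincreasing. For a test function $\chi$, integration by parts and $\Delta f=2s^2$ give
$$\int\chi J\,dt=-\int_X\chi(f)\langle Z,\nabla f\rangle=\int_Xs^2(s^2-1)\big(2\chi+\tfrac12\chi'\big)(f).$$
That is, $J=2w-\frac12w'$. For large $t$ we have $|w|\leq Ce^{2t}$, and so
$$w(t)=2\int_t^\infty e^{-4(\tau-t)}J(\tau)\,d\tau\leq\tfrac12J(t).$$
Fix a large $t_1$. Integrate $(s^2-1)^2=1-s^2+s^2(s^2-1)$ and use \eqref{V} to get
$$0\leq\int_{\{t_1<f<t\}}(s^2-1)^2\leq V(t)-\tfrac14(e^{2t}-e^{2t_1})+\int_{t_1}^tw\leq\tfrac14e^{2t_1}+\tfrac12\int_{t_1}^tJ .$$
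Since $J$ is nonincreasing, it follows that
\begin{equation}\label{J}
J\geq0,\qquad\int_{\{t_1<f<t\}}(s-1)^2=O(t)\quad\text{as }t\to\infty .
\end{equation}

Let $\zeta$ be a cutoff function with $\zeta=0$ on $B(x,1)$, $\zeta=1$ outside $B(x,2)$, and $|\nabla\zeta|\leq1$. For large $t$, \eqref{div} and \eqref{J} give
$$\int_{\{f<t\}}\zeta^2|T|^2\leq-J(t)-2\int\zeta\langle\nabla\zeta,Z\rangle\leq\frac12\int_{B(x,2)}\zeta^2|T|^2+C|B(x,2)| .$$
Hence $\int_X\zeta^2|T|^2\leq C|B(x,2)|$.

Finally apply \eqref{poincare} to $v=\zeta\chi(f)(s-1)$, where $\chi$ equals $1$ on $(-\infty,t]$ and decreases linearly to $0$ on $[t,2t]$. Since $|\nabla s|\leq|T|$,
$$\int_Xv^2\leq C|B(x,2)|+\frac C{t^2}\int_{\{t<f<2t\}}(s-1)^2 .$$
By \eqref{J} the last term tends to zero as $t\to\infty$.
\end{proof}

\begin{prop}\label{essential}
$(X^3,g)$ has an essential set.
\end{prop}

\begin{proof}
We first rule out collapse. Suppose that $|B(x_i,2)|\to0$. Then $x_i\to\infty$. Let $f_i$ be the function $f$ for the pole $x_i$. By the Harnack inequality, a subsequence of $f_i-f_i(o)$ converges smoothly on compact sets. By Proposition \ref{green}, the limit $f$ satisfies
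$$|\nabla f|=1,\qquad\nabla^2f=g-df\otimes df .$$
So $X=\mathbb R\times N$ with $g=dt^2+e^{2t}g_N$, where $N$ is a complete surface. The planes tangent to $N$ have curvature $-1+e^{-2t}K_N$. This is bounded, so $N$ is flat. Simple connectivity at infinity forces $N$ to be simply connected. Then $X=\mathbb H^3$, which contradicts $|B(x_i,2)|\to0$.

By \cite{CGT} the injectivity radius is therefore bounded below. So $X$ is covered by harmonic charts of uniform size with uniform $C^{1,\alpha}$ bounds. Take the pole at $o$. By Schauder estimates, $T$ and $s$ are uniformly H\"older continuous away from $o$. Proposition \ref{green} then gives $T\to0$ and $s\to1$ at infinity.

The sublevel sets of $f$ have finite volume, and $f$ is Lipschitz away from $o$. Hence these sets are compact. The level sets of $f$ far out are thus compact, regular and strictly convex, and the curvature there is negative. The criterion at the beginning of \S3 applies.
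\end{proof}

\section{Rigidity theorems}

As in \cite{ST,DJ,HQS,LQS}, we test the Yamabe inequality at infinity with a power of $e^{-r}$ and compare the result with the Bishop--Gromov inequality. We use the Laplacian comparison only in its weak form. This avoids any study of the cut locus, and it lets us take the level sets from the smoothed metric.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde g$ and $F$ be as in Proposition \ref{flow}. Then $\tilde g$ satisfies the hypotheses of Proposition \ref{slices}. We work on one end $[0,\infty)\times M$ of $\tilde g$; the manifold $M$ is simply connected. In this proof $\rho$, $\Sigma_\rho$, $P$, $H=n+\operatorname{tr}P$, gradients and integrals all refer to $\tilde g$, while $r$ is still the distance to $o$ for $g$. Thus $r-\rho$ is bounded and $|\nabla r|^2=1+O(F)$. With $c=\langle\nabla r,\nabla\rho\rangle$, we have almost everywhere
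\begin{equation}\label{angle}
1-c\geq\tfrac12(1-c^2)\geq\tfrac12|\nabla^\Sigma r|^2-CF .
\end{equation}

Fix $\kappa>0$. Take $\rho_0$ so large that $r\geq1$ for $\rho\geq\rho_0$ and, if $n\geq3$, so that Corollary \ref{sobolev} applies. Let $\eta(\rho)$ increase from $0$ to $1$ on $[\rho_0,\rho_0+1]$. Let $\beta(r)\geq0$ be smooth, nonincreasing, and zero for large $r$. Put $\psi=\beta\eta$.

Since $Ric(g)\geq-ng$, we have $\Delta_gr\leq n\coth r$ as distributions. Test this with $\psi$ and replace $g$ by $\tilde g$. We get
$$\int(-\beta'\eta-\beta\eta'c)\leq n\int\psi\coth r+\mathcal R,$$
where $\mathcal R$ denotes a term bounded by $C\int F(\beta+|\beta'|)$. On the other hand $\Delta\rho=H$, so
$$\int(-\beta'\eta c-\beta\eta')=\int\psi H .$$
Subtracting gives
\begin{equation}\label{key}
\int(-\beta'\eta+\beta\eta')(1-c)+\int\psi(H-n)\leq n\int\psi(\coth r-1)+\mathcal R .
\end{equation}

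Both $-\beta'\eta$ and $\beta\eta'$ are nonnegative, so we may insert \eqref{angle}. Let $u=e^{-(n-2)r/2}$. Take $\beta$ to be $e^{-\ep r}u^2$ times a nonincreasing cutoff, and move the cutoff to infinity. By Proposition \ref{slices}(1), all terms other than the nonnegative gradient term converge absolutely, and $\mathcal R=o(\ep^{-1})$. Since $\coth r-1=2e^{-2r}+O(e^{-4r})$, we obtain
$$\int\eta e^{-\ep r}u^2\Big(\frac{n-2}2|\nabla^\Sigma r|^2+H-n\Big)\leq2n\int\eta e^{-(n+\ep)r}+o(\ep^{-1}).$$

On the left we now write $e^{-\ep r}=e^{-\ep\rho}(1+O(\ep))$. We also use the trace of the Gauss equation,
$$2(n-1)(H-n)=\Sc_\Sigma+O(F+|P|^2).$$
By Proposition \ref{slices}(1), both steps change the term containing $H-n$ by $o(\ep^{-1})$. Hence
\begin{equation}\label{abel}
\ep\int_0^\infty\eta e^{-\ep\rho}\,\mathcal Y(\rho)\,d\rho\leq4n(n-1)\,\ep\int\eta e^{-(n+\ep)r}+o(1),
\end{equation}
where
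$$\mathcal Y(\rho)=\int_{\Sigma_\rho}\big((1-C\ep)c_n|\nabla^\Sigma u|^2+\Sc_\Sigma u^2\big).$$
For $n=2$ we have $u=1$, and the gradient term is absent.

Let $V(\rho)=\int_{\Sigma_\rho}e^{-nr}$. For $\rho\geq\rho_0$ and small $\ep$ we have
$$\mathcal Y(\rho)\geq(1-\kappa)Y_nV(\rho)^{\frac{n-2}n}.$$
For $n\geq3$ this is Corollary \ref{sobolev}. For $n=2$ it follows from the Gauss--Bonnet formula, since $M$ is a sphere and $Y_2=8\pi$.

Along each normal geodesic, $r-\rho$ is bounded and $\p_\rho(r-\rho)\leq Ce^{-a\rho}$. So $r-\rho$ converges, and by dominated convergence $V(\rho)$ has a limit $V>0$. Consequently
$$\lim_{\ep\to0}\ep\int\eta e^{-(n+\ep)r}=V .$$
Letting $\ep\to0$ and then $\kappa\to0$ in \eqref{abel}, we find $Y_nV^{(n-2)/n}\leq4n(n-1)V$. This says that $V\geq2^{-n}\omega_n$.

Let $\vartheta\leq1$ be the limit of the Bishop--Gromov ratio of $|B_R|_g$ to the volume of the $R$-ball in $\mathbb H^{n+1}$. The ratio of the volume forms of $g$ and $\tilde g$ tends to $1$ at infinity, so
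$$V\leq\lim_{\ep\to0}\ep\int_Xe^{-(n+\ep)r}\,dv_g=2^{-n}\omega_n\vartheta .$$
Thus $\vartheta=1$. By the equality case of the Bishop--Gromov theorem, $(X,g)$ is isometric to $\mathbb H^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We saw in \S5 that $|E|=o(e^{-2r})$, so \eqref{decay} and \eqref{mean} hold. By Proposition \ref{essential} there is an essential set. Theorem \ref{main} with $n=2$ completes the proof.
\end{proof}

We finish with the examples that show sharpness. Both are standard metrics of nonpositive curvature on $\mathbb R^{n+1}$. They are therefore simply connected at infinity, and geodesic balls are essential sets.

\begin{exam}\label{ex1}
Let $\phi\in C_c^\infty(0,\infty)$ with $0\leq\phi\leq1$ and $\phi\not\equiv0$. Solve $b''=(1-\phi)b$ with $b(0)=0$ and $b'(0)=1$, and put $g=dr^2+b^2g_{\mathbb S^n}$. The radial and tangential curvatures are
$$-1+\phi\qquad\text{and}\qquad-1+k/b^2,\qquad\text{where }k=1+b^2-b'^2 .$$
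We have $b'\geq1$, $k(0)=0$ and $k'=2\phi bb'\geq0$. So $-1\leq\sec\leq0$, and $k$ is a positive constant for large $r$. Thus $Ric\geq-ng$, the metric is not hyperbolic, and $|E|$ is comparable to $e^{-2r}$ at infinity. In particular $\int_{B_R}|E|^{n/2}=O(R)$, and $E\in L^s$ for all $s>n/2$. So Theorem \ref{main} for $n\neq3$ and Theorem \ref{three} are sharp.
\end{exam}

\begin{exam}\label{ex2}
Let $h$ be a smooth metric on $\mathbb S^3$ that is close to the round one and is not conformally flat. By \cite{GL}, $[h]$ is the conformal infinity of a negatively curved metric $g$ on the four-ball with $Ric=-3g$. This metric is not hyperbolic. By \cite{CDLS} it has a smooth compactification, with the Fefferman--Graham expansion
$$g=y^{-2}\big(dy^2+h-y^2A+O(y^3)\big),$$
where $A$ is the Schouten tensor of $h$. So $P=y^2h^{-1}A+O(y^3)$. In dimension three $Rm(h)=A\wedge h$, and the Riccati, Gauss and Codazzi equations give $|E|=O(y^3)=O(e^{-3r})$. Hence $\int_{B_R}|E|=O(R)$, and $E\in L^s$ for all $s>1$. So Theorem \ref{main} is also sharp for $n=3$.
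\end{exam}

\end{document}
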